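\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Flag multiresolutions revisited]{Flag multiresolutions revisited: a short proof of the $T1$ representation theorem}
\author{Claude}
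\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the flag $T1$ representation theorem of Foster, Li and Martikainen, with their hypotheses, their model operators and the estimates for all flag $A_p$ weights. One pointwise comparison of flag kernels with product kernels yields all the coefficient estimates, and one weighted estimate for averaging operators handles all the shifts. The argument does not depend on the number of parameters, so the cancellative theorem, previously stated for two and three parameters, follows for flags of any length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Write $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$. The subspaces $\R^{d_m}\times\dots\times\R^{d_n}$, $m=1,\dots,n$, form a decreasing chain, called a flag. The model flag singular integral is a composition of $n$ Riesz transforms, one along each of these subspaces. Its kernel is bounded by a multiple of
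\[
\prod_{m=1}^n\big(|x_1-y_1|+\dots+|x_m-y_m|\big)^{-d_m},
\]
which is smaller than the product kernel $\prod_m|x_m-y_m|^{-d_m}$. One therefore expects weighted estimates for more weights than in the product theory. The natural class, $A_{p,F}$, is obtained by testing the Muckenhoupt condition only on \emph{flag rectangles}, that is, on products of cubes $I^1\times\dots\times I^n$ with $\ell(I^1)\le\dots\le\ell(I^n)$.

The convolution theory goes back to M\"uller, Ricci and Stein \cite{MRS} and to Nagel, Ricci and Stein \cite{NRS}. For non-convolution operators the prototypes are the $T1$ theorems of David and Journ\'e \cite{DJ} and of Journ\'e \cite{Jo}. These were refined to dyadic representation theorems by Hyt\"onen \cite{Hy1} in one parameter, and by Martikainen \cite{Ma} and Ou \cite{Ou} in product spaces. A paraproduct free representation for Zygmund dilations is in \cite{HLMV}. Recently, Foster, Li and Martikainen \cite{FLM} proved a representation theorem for flag singular integrals, in full generality when $n=2$ and in the cancellative case when $n=3$. Our purpose is to give a much shorter proof of this theorem.

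\subsection{The flag $T1$ representation theorem}
Flag Calder\'on--Zygmund operators (CZOs) are defined in Section \ref{sec:czo}, the shifts $Q$, $R$, $S$ in Section \ref{sec:shifts}, and the paraproducts $\Pi$, $P$ in Section \ref{sec:para}. As in \cite{FLM}, each symbol for a shift or a partial paraproduct stands for a sum of boundedly many operators of that form.

\begin{mainthm}\label{thm:main}
Let $T$ be a bi-parameter flag CZO or a cancellative $n$-parameter flag CZO, $n\ge2$. Then
\[
\|Tf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)},\qquad 1<p<\infty,\quad w\in A_{p,F}.
\]
In the first case we have, for all $f,g\in L^2$,
\begin{equation}\label{eq:main2}
\begin{split}
\la Tf,g\ra=C\,\E\Big(&\sum_{k\in\N^2}2^{-\alpha_1k_1-\alpha_2k_2}\Big[\la Q_kf,g\ra+\sum_{l=1}^{k_1}\la R_{k,l}f,g\ra\Big]\\
&+\sum_{k\in\N^2}2^{-\alpha_2k_2}\la R_{k,0}f,g\ra+\sum_{m=1}^2\sum_{q=0}^\infty2^{-\alpha_mq}\la P^m_qf,g\ra\Big)\\
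+\,\E\big\la&\Pi_1(T1,f)+\Pi_1^*(T^*1,f)+\Pi_2(T_11,f)+\Pi_2^*(T_1^*1,f),g\big\ra.
\end{split}
\end{equation}
In the second case we have, with $l$ running over the types of Section \ref{sec:shifts},
\begin{equation}\label{eq:mainn}
\la Tf,g\ra=C\,\E\sum_{k\in\N^n}\sum_{l}\theta_{k,l}\la S_{k,l}f,g\ra,\qquad\theta_{k,l}:=\prod_{m\colon l_m\ne0}2^{-\alpha_mk_m}.
\end{equation}
The expectation is over dyadic lattices, and $C$ depends only on the dimensions and on the constants in the assumptions on $T$.
\end{mainthm}

Formula \eqref{eq:main2} is the bi-parameter representation of \cite{FLM}. For $n=3$, formula \eqref{eq:mainn} is their tri-parameter representation; see Remark \ref{rem:dictionary}.

\subsection{The simplifications}
For a dyadic rectangle $K$ with side lengths $2^{s_1},\dots,2^{s_n}$, let $K_F$ be the smallest dyadic flag rectangle containing it, and put $\rho(s)=|K|/|K_F|$. The proof is organized around this number. Consider two flag rectangles $I,J$ of scale $j$ whose distance in the $m$th parameter is about $2^{j_m+k_m}$.

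First, on $I\times J$ every full or partial flag kernel is \emph{pointwise} at most $\rho(j+k)$ times the corresponding product kernel. The coefficient integrals then factor. This replaces the analysis in \cite{FLM} of the possible relative positions of $I$ and $J$, and it also gives the $\BMO$ estimates for the partial paraproducts.

Second, the averaging operator $E_s$ of an arbitrary scale $s$, flag or not, has norm $O(\rho(s)^{\eta-1})$ on $L^2(w)$. A single scale of any shift is dominated by $\rho(j+k)E_s$ for scales $s$ with $\rho(s)\ge\rho(j+k)$, so it has norm $O(\rho(j+k)^\eta)$. This replaces nine summation lemmas, three auxiliary maximal functions with their vector-valued extensions, and the interpolation with change of measure.

Third, we stay in $L^2(w)$ and extrapolate only once, at the end. A single iterated one-parameter inequality then sums the scales for all shifts and all paraproducts. Neither the flag square function theorem of \cite{FLM} nor its six martingale block expansions are needed.

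\subsection{Relation to earlier work}
No result of \cite{FLM} is used, but the decomposition is theirs. This includes the flag multiresolution, the model operators and the rule that decides when a paraproduct correction is made. What we add is a way to write all of its $9$ or $27$ terms as one, and the estimates described above. We do not revisit their necessity and commutator results.

Expansions with equal side lengths go back to \cite{Fi,BCR}. Shifts containing differences of averages, and the form of randomization of which we use a variant, are due to Grau de la Herr\'an and Hyt\"onen \cite{GH}; see \cite{AMV} for product spaces. Iterating square functions along a flag is a standard device, see for example \cite{HL,HLWW}, and it also appears in \cite{FLM}. The gain $\eta$ comes from the same self-improvement of $A_p$ weights that is behind the interpolation argument of \cite{FLM}.

\section{Preliminaries on flag weights and averages}
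Cubes are half-open, $\la f,g\ra=\int fg$, $\la f\ra_I=|I|^{-1}\int_If$, and $\N=\{0,1,\dots\}$. We set
\[
[w]_{A_{p,F}}:=\sup_{I\text{ flag}}\la w\ra_I\la w^{-1/(p-1)}\ra_I^{p-1},\qquad M_Ff:=\sup_{I\text{ flag}}1_I\la|f|\ra_I .
\]
Let $\calD=\calD^1\times\dots\times\calD^n$ be a product of dyadic lattices, and let $\calD_F$ consist of its flag rectangles. For a \emph{scale} $s\in\Z^n$, let $\calD_s$ consist of the $I\in\calD$ with $\ell(I^m)=2^{s_m}$ for all $m$. A scale is \emph{flag} if it is nondecreasing, and the letter $j$ always denotes a flag scale. If $K\in\calD_s$, then $K_F\in\calD_{s^*}$, where $s^*_m:=\max_{i\le m}s_i$. Thus
\[
\rho(s)=\frac{|K|}{|K_F|}=\prod_{m=1}^n2^{-d_m(s_m^*-s_m)}\le1 .
\]
Let $E^m_t$ be the operator that averages in $x_m$ over the cubes of $\calD^m$ of side length $2^t$, and put
\[
E_s:=E^1_{s_1}\cdots E^n_{s_n},\qquad\calE^m_t:=E^m_tE^{m+1}_t\cdots E^n_t .
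\]
So $(\calE^m_t)_{t\in\Z}$ are the ordinary one-parameter dyadic averages in the variable $(x_m,\dots,x_n)$.

We use three classical facts about weights.
\begin{enumerate}
\item[(W1)] If $v$ is a one-parameter $A_p$ weight, then the Hardy--Littlewood maximal operator is bounded on $L^p(v)$. Moreover, $v(G)\lesssim(|G|/|Q|)^\eta v(Q)$ for all subsets $G$ of all cubes $Q$, where $\eta\in(0,1]$ and the constants depend only on $p$, $[v]_{A_p}$ and the dimension \cite[Chapter 7]{Gr}.
\item[(W2)] If $v$ is a one-parameter $A_2$ weight, then the dyadic square function of $f$ has $L^2(v)$ norm comparable to $\|f\|_{L^2(v)}$, with constants depending only on $[v]_{A_2}$ and the dimension \cite{GW,Wi}.
\item[(W3)] Suppose that $M_F$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_{p,F}$. Then an inequality $\|Tf\|_{L^2(w)}\lesssim\|f\|_{L^2(w)}$ for all $w\in A_{2,F}$ implies $\|Tf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for all $1<p<\infty$ and $w\in A_{p,F}$. This is extrapolation for Muckenhoupt bases \cite[Theorem 3.9]{CMP}.
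\end{enumerate}

\begin{lem}\label{lem:max}
Let $w\in A_{p,F}$. For each $m$, almost every slice $w(x_1,\dots,x_{m-1},\cdot)$ is a one-parameter $A_p$ weight with constant at most $[w]_{A_{p,F}}$. The operators $M_F$ and $\calE^m_t$ are bounded on $L^p(w)$, uniformly in $t$.
\end{lem}
\begin{proof}
The product of a cube in the first $m-1$ variables and a larger cube in the remaining ones is flag. Shrinking the first cube to a Lebesgue point gives the claim about slices. By (W1), the Hardy--Littlewood maximal operator $M^m$ in the variable $(x_m,\dots,x_n)$ is bounded on $L^p(w)$, and it dominates $\calE^m_t$. Every flag rectangle lies in a flag rectangle of comparable measure that belongs to some lattice, and $E_j=\calE^1_{j_1}\cdots\calE^n_{j_n}$ for flag $j$. Hence $M_Ff\lesssim M^1\cdots M^nf$.
\end{proof}

From now on we fix $w\in A_{2,F}$ and write $\sigma=w^{-1}\in A_{2,F}$ and $\|f\|_w=\|f\|_{L^2(w)}$. Implicit constants in weighted estimates may depend on $[w]_{A_{2,F}}$, but never on the lattice.

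\begin{lem}\label{lem:avg}
There is $\eta\in(0,1]$ such that $\|E_sf\|_w\lesssim\rho(s)^{\eta-1}\|f\|_w$ for all $s\in\Z^n$.
\end{lem}
\begin{proof}
By Cauchy--Schwarz, $\|E_sf\|_w^2\le\sup_{K\in\calD_s}\la w\ra_K\la\sigma\ra_K\|f\|_w^2$. Dilate each factor $\R^{d_m}$ so that $K_F$ becomes a cube. All rectangles with the proportions of $K_F$ are flag, so $w$ and $\sigma$ become one-parameter $A_2$ weights with constant at most $[w]_{A_{2,F}}$. Now (W1) gives $\la w\ra_K\lesssim\rho(s)^{\eta-1}\la w\ra_{K_F}$, and likewise for $\sigma$.
\end{proof}

\section{Dyadic flag multiresolutions}
\subsection{Martingale differences along the flag}
For $\calA\subset\{1,\dots,n\}$, $q\in\N$ and $t=(t_m)_{m\in\calA}\in\Z^{\calA}$, define
\[
D^{\calA,q}_t:=\prod_{m\in\calA}\big(\calE^m_{t_m-1}-\calE^m_{t_m+q}\big).
\]
For a scale $j$ we write $D_j^{\calA,q}$ for this operator with $t=(j_m)_{m\in\calA}$.

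\begin{lem}\label{lem:sf}
We have $\sum_{t\in\Z^\calA}\|D^{\calA,q}_tf\|_w^2\lesssim(q+1)^{\#\calA}\|f\|_w^2$.
\end{lem}
\begin{proof}
If $\calA=\{m\}$, apply (W2) on each slice from Lemma \ref{lem:max}, first to $D^{\calA,q}_tf$ and then to $f$. Each martingale difference is counted for $q+1$ values of $t$. For general $\calA$, use this once for each $m\in\calA$.
\end{proof}

\begin{lem}\label{lem:insert}
Let $j$ be flag and let $\varphi$ be constant on the rectangles of $\calD_{j-(1,\dots,1)}$. Suppose that for each $m\in\calA$ the function $\varphi$ has a tensor factor that involves only variables $x_i$ with $i\ge m$, has integral zero, and is supported in a dyadic rectangle with side lengths at most $2^{j_m+q}$. Then $\la f,\varphi\ra=\la D^{\calA,q}_jf,\varphi\ra$.
\end{lem}
\begin{proof}
Since $j$ is nondecreasing, $\calE^m_{j_m-1}\varphi=\varphi$. The tensor factor gives $\calE^m_{j_m+q}\varphi=0$.
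\end{proof}

\subsection{Flag resolutions of bilinear forms}
The $L^2$ normalized Haar functions of a cube $Q$ are denoted by $h_Q^\gamma$, where the signature $\gamma$ is a vector of zeros and ones. Here $h^0_Q=|Q|^{-1/2}1_Q$, and $h_Q$ denotes any of the others, which we call cancellative. For a rectangle we put $h_I^\gamma=\bigotimes_mh_{I^m}^{\gamma_m}$.

The \emph{blocks} of a flag scale $j$ are the maximal intervals $B\subset\{1,\dots,n\}$ on which $j$ is constant. For $I\in\calD_j$, the set $I^B=\prod_{m\in B}I^m$ is a cube. A pair of signatures $(\gamma,\kappa)$ is \emph{admissible} for $j$ if $(\gamma_m,\kappa_m)\ne(0,0)$ whenever $m$ is the last index of a block. Given a bilinear form $\la Tf,g\ra$ and bounded, compactly supported $f$ and $g$, put
\[
\Sigma_j:=\sum_{(\gamma,\kappa)\text{ admissible}}\ \sum_{I,J\in\calD_j}\la Th^\gamma_I,h^\kappa_J\ra\la f,h_I^\gamma\ra\la g,h_J^\kappa\ra .
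\]

\begin{lem}\label{lem:resolution}
Let $N<N'$ be integers, $\mathbf N=(N,\dots,N)$ and $\mathbf N'=(N,\dots,N,N')$. Then
\[
\sum_{N<j_1\le\dots\le j_n\le N'}\Sigma_j=\la TE_{\mathbf N}f,E_{\mathbf N}g\ra-\la TE_{\mathbf N'}f,E_{\mathbf N'}g\ra .
\]
\end{lem}
\begin{proof}
Regard both sides as linear functions of $f\otimes g$, and let $\mathbf E_t=E^1_t\otimes E^1_t$. Summing over all cubes $I^1,J^1$ of side length $2^t$ and all $(\gamma_1,\kappa_1)$ applies $\mathbf E_{t-1}$ to $f\otimes g$. The pair $(0,0)$ alone applies $\mathbf E_t$, and it is admissible only when $j_1=j_2$. So for fixed $j_2>N$ the summation in the first parameter applies
\[
\sum_{N<t<j_2}(\mathbf E_{t-1}-\mathbf E_t)+\mathbf E_{j_2-1}=\mathbf E_N ,
\]
which does not depend on $j_2$. The parameters $2,\dots,n-1$ are now summed in the same way, one after another. In the last parameter $(0,0)$ is never admissible, and the sum telescopes to $E^n_N\otimes E^n_N-E^n_{N'}\otimes E^n_{N'}$.
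\end{proof}

\section{Flag Calder\'on--Zygmund operators}\label{sec:czo}
We start from a bilinear form $\la Tf,g\ra$ on the span of the indicators of rectangles. As usual, the operator $T$ in Theorem \ref{thm:main} is the continuous extension of this form from the step functions of the standard dyadic lattice, and its existence is part of the claim. If the form is given by a bounded operator, the extension is that operator. See \cite[Section 3]{Hy2} for a discussion of this point.

\subsection{Flag kernels}
Fix $\alpha_1,\dots,\alpha_n\in(0,1]$. Let $Z\subset\{1,\dots,n\}$, and let $L=\prod_{m\notin Z}L^m$ be a product of cubes whose side lengths are nondecreasing in $m$. Put $r_m=|x_m-y_m|$ for $m\in Z$, put $r_m=\ell(L^m)$ for $m\notin Z$, and define
\[
\size_L(x_Z,y_Z):=|L|^2\prod_{m=1}^n\Big(r_m+\sum_{i\in Z,\,i<m}r_i\Big)^{-d_m},
\]
where $|L|=1$ if $Z=\{1,\dots,n\}$. We assume the following for all such $Z$ and $L$.
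\begin{enumerate}
\item[(H1)] There is a kernel $\calK_L$ such that
\[
\la T(1_L\otimes f_Z),1_L\otimes g_Z\ra=\iint\calK_L(x_Z,y_Z)f_Z(y_Z)g_Z(x_Z)\ud y_Z\ud x_Z
\]
whenever $f_Z$ and $g_Z$ have disjoint supports in each variable $x_m$, $m\in Z$. It satisfies $|\calK_L|\lesssim\size_L$. More generally, let $\calA\subset Z$, and for each $m\in\calA$ take a difference with increment $z_m$, $|z_m|\le r_m/2$, in either $x_m$ or $y_m$. Then the resulting iterated difference of $\calK_L$ is bounded by a constant times $\prod_{m\in\calA}(|z_m|/r_m)^{\alpha_m}\size_L$.
\end{enumerate}
For $n=2,3$ this is the list of assumptions in \cite{FLM}, written as one formula. The set $Z=\{1,\dots,n\}$ gives the full kernel. The nonempty proper subsets give the two or six partial kernels. For $Z=\emptyset$ we read (H1) as the weak boundedness property $|\la T1_L,1_L\ra|\lesssim|L|$ for flag rectangles $L$.

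Below, the constant function $1$ is paired with a cancellative Haar function on a cube $Q$. It then stands for the sum of the indicators of the lattice translates of $Q$. These series converge absolutely by the estimates of Section \ref{sec:coeff}, and they agree with the usual definition through a local part and a kernel integral.

\subsection{Cancellative flag CZOs}
We call $T$ a \emph{cancellative flag CZO} if it satisfies (H1) and the following condition.
\begin{enumerate}
\item[(H2)] Let $j$ be flag, $I,J\in\calD_j$ and $1\le m\le n$. If the $m$th factors of $1_I$ and $1_J$ are replaced by $1$ and $h_{J^m}$, or by $h_{I^m}$ and $1$, then $\la T1_I,1_J\ra$ becomes zero.
\end{enumerate}

\subsection{Bi-parameter flag CZOs}
Let $n=2$. An \emph{atom} on a cube $Q$ is a step function $a$ with $|a|\le1_Q$ and $\int a=0$. Let $\calD_<$ consist of the $I\in\calD$ with $\ell(I^1)<\ell(I^2)$. For $I\in\calD_F$, the flag Haar functions $h_{I,F}$ are the functions $h_{I^1}\otimes h_{I^2}$ and, if $\ell(I^1)=\ell(I^2)$, also $h^0_{I^1}\otimes h_{I^2}$. Sums over Haar functions include the sum over these signatures. The partial adjoint $T_1$ is given by $\la T_1(f_1\otimes f_2),g_1\otimes g_2\ra=\la T(g_1\otimes f_2),f_1\otimes g_2\ra$.

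We call $T$ a \emph{bi-parameter flag CZO} if it satisfies (H1) and the next two conditions.
\begin{enumerate}
\item[(H3)] Condition (H1) still holds if one indicator $1_{L^m}$, on one side of the pairing, is replaced by an atom on $L^m$.
\item[(H4)] Uniformly in $\calD$ and in unions $\Omega$ of dyadic rectangles, $\sum_{I\subset\Omega}|\la b,h_{I,F}\ra|^2\lesssim|\Omega|$. Here $I\in\calD_F$ for $b=T1,\,T^*1$, and $I\in\calD_<$ for $b=T_11,\,T_1^*1$.
\end{enumerate}
In the terminology of \cite{FLM}, (H3) consists of the partial kernel estimates for atoms and, when $Z=\emptyset$, the diagonal $\BMO$ assumption. Condition (H4) is the product $\BMO$ assumption.

\section{Coefficient estimates}\label{sec:coeff}
\subsection{Size estimates}
For $I,J\in\calD_j$, write $J^m=I^m+2^{j_m}\nu_m$ with $\nu_m\in\Z^{d_m}$. Define $k=k(I,J)\in\N^n$ by letting $k_m$ be the least element of $\N$ with $2|\nu_m|_\infty\le2^{k_m}$. Then $k_m=0$ exactly when $I^m=J^m$, and $\operatorname{dist}(I^m,J^m)\sim2^{j_m+k_m}$ when $k_m\ge2$. Given $k_m$ and one of the two cubes, there are $O(2^{d_mk_m})$ choices for the other. We write $|k|=\max_mk_m$.

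\begin{lem}\label{lem:coeff}
Assume \textup{(H1)}. Let $j$ be flag, $I,J\in\calD_j$, $u=h_I^\gamma$ and $v=h_J^\kappa$. Let $\calA$ be the set of $m$ for which the $m$th factor of $u$ or of $v$ has integral zero. Then
\[
|\la Tu,v\ra|\lesssim\rho(j+k)\prod_{m=1}^n2^{-d_mk_m}\prod_{m\in\calA}2^{-\alpha_mk_m}.
\]
If $n=2$, $j_1<j_2$ and \textup{(H3)} holds, the same is true when, for one $m$, one of the two $m$th factors is $|I^m|^{-1/2}$ times an atom on its cube and the other is non-cancellative.
\end{lem}
\begin{proof}
In each parameter with $I^m=J^m$, other than that of the atom, split both Haar functions over the children of $I^m$. This gives boundedly many terms. For one of them, let $Z$ be the set of parameters in which the two factors live on different cubes. For $m\notin Z$ they live on a common cube $L^m$. The side lengths of these cubes are nondecreasing; when there is an atom, this uses $j_1<j_2$. So the term is represented by a kernel $\calK_L$.

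If $m\in\calA$ and $k_m$ exceeds a dimensional constant, we use the vanishing integral to subtract the value of the kernel at the centre of the cube. This gains the factor $2^{-\alpha_mk_m}$. For the remaining $m\in\calA$ that factor is comparable to $1$. Since $|u|,|v|\le|I|^{-1/2}$, it remains to bound $|I|^{-1}\iint\size_L$.

We claim that on the domain of integration
\[
r_m+\sum_{i\in Z,\,i<m}r_i\gtrsim2^{(j+k)^*_m-(j+k)_m}\,r_m .
\]
Choose $i\le m$ with $j_i+k_i=(j+k)^*_m$. If $i=m$ or $k_i\le1$, then the exponent is at most $1$, because $j_i\le j_m$. Otherwise $i\in Z$ and $r_i\gtrsim2^{j_i+k_i}$, while $r_m\lesssim2^{j_m+k_m}$. This proves the claim. Multiplying over $m$, we get
\[
\size_L\lesssim\rho(j+k)\,|L|\prod_{m\in Z}|x_m-y_m|^{-d_m}.
\]
The integral now factors. Each $m\in Z$ contributes $O(2^{-d_mk_m}|I^m|)$, since $|x_m-y_m|^{-d_m}$ is integrable over a product of two distinct cubes of equal size, even adjacent ones. Each $m\notin Z$ has $k_m=0$ and contributes $|L^m|\le|I^m|$.
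\end{proof}

Let $\theta(j,k)$ be the product of the numbers $2^{-\alpha_mk_m}$ over the last indices $m$ of the blocks of $j$. For admissible signatures, Lemma \ref{lem:coeff} gives
\begin{equation}\label{eq:coeff}
|\la Th_I^\gamma,h_J^\kappa\ra|\lesssim\theta(j,k)\rho(j+k)\prod_m2^{-d_mk_m}=\theta(j,k)\frac{|I|}{|K_F|},\qquad K\in\calD_{j+k}.
\end{equation}
The factor $\theta$ decays only in some of the parameters, and $\rho$ supplies the rest.

\begin{lem}\label{lem:decay}
Let $\eta\in(0,1]$ and $\delta=\min(\eta,\alpha_1,\dots,\alpha_n)$. Then $\theta(j,k)\rho(j+k)^\eta\le2^{-\delta|k|}$.
\end{lem}
\begin{proof}
Let $k_i=|k|$, and let $m$ be the last index of the block containing $i$. Then $\theta(j,k)\le2^{-\alpha_mk_m}$. Since $j_i=j_m$, we also have $\rho(j+k)\le2^{-(k_i-k_m)}$.
\end{proof}

In particular, the coefficients \eqref{eq:coeff} are absolutely summable over the relative positions $\nu$, uniformly in everything else.

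\subsection{$\BMO$ estimates}
\begin{lem}\label{lem:bmo}
Let $T$ be a bi-parameter flag CZO and $\{m,m'\}=\{1,2\}$. Fix $I^m,J^m\in\calD^m$ of equal size and Haar functions $u,v$ on them, at least one cancellative. Consider the cubes $L\in\calD^{m'}$ with $\ell(L)>\ell(I^1)$ if $m=1$, and with $\ell(L)<\ell(I^2)$ if $m=2$. Put $c_L=\la T(u\otimes h_L),v\otimes1\ra$, with each factor in its own variable. Then
\[
\sum_{L\subset Q}|c_L|^2\lesssim c^2|Q|,\qquad Q\in\calD^{m'},\qquad c:=2^{-(d_m+\alpha_m)k_m}.
\]
The same holds for $c_L=\la T(u\otimes1),v\otimes h_L\ra$.
\end{lem}
\begin{proof}
The two cases are symmetric. Let $\lambda(a)=\la T(u\otimes a),v\otimes1\ra$. Suppose that $Q$ is in the permitted range of sizes and $a$ is an atom on $Q$. Applying Lemma \ref{lem:coeff} with $\rho\le1$ and summing over the translates of $Q$, we get $|\lambda(a)|\lesssim c|Q|$.

We may restrict to the permitted cubes with $\ell(L)>2^t$, where $t=j_1$ if $m=1$, and $t$ is arbitrarily small if $m=2$. Put $b_Q=\sum_{L\subset Q}c_Lh_L$. If $Q$ is one of these cubes and $|\phi|\le1$, then
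\[
\la b_Q,\phi\ra=\lambda\big(1_Q(E^{m'}_t\phi-\la\phi\ra_Q)\big),
\]
and the argument of $\lambda$ is twice an atom. Hence $\|b_Q\|_{L^1}\lesssim c|Q|$. This holds in fact for all $Q$: for smaller cubes $b_Q=0$, and larger cubes split into cubes of the largest permitted size. So every $b_Q$ has dyadic $\BMO$ norm $O(c)$, and the John--Nirenberg inequality gives $\|b_Q\|_{L^2}^2\lesssim c^2|Q|$.
\end{proof}

\section{Flag shifts}\label{sec:shifts}
\subsection{Free blocks and types}
Let $j$ be flag and $k\in\N^n$. A block of $j$ with first index $m$ is \emph{free} if
\[
j_m>j_i+k_i\qquad\text{for all }i<m .
\]
The first block is always free. The \emph{type} of $(j,k)$ is the vector $l=(l_1,\dots,l_n)$ with $l_m=\infty$ if $m=n$ or a free block starts at $m+1$, and $l_m=j_{m+1}-j_m$ otherwise. We note three immediate facts.
\begin{itemize}
\item Every finite $l_m$ is at most $|k|$, so at most $(|k|+2)^{n-1}$ types occur for a given $k$.
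\item The type determines the blocks and the free blocks, and $\theta(j,k)=\theta_{k,l}$.
\item A scale $j$ of a given type is determined by its values on the free blocks.
\end{itemize}

\begin{defn}\label{def:shift}
A \emph{shift} of complexity $k$ and type $l$ has the form
\[
\la S_{k,l}f,g\ra=\sum_j\sum_{K\in\calD_{j+k}}\sum_{\substack{I,J\in\calD_j\\I,J\subset K}}a_{IJK}\la f,\varphi_{I,J}\ra\la g,\psi_{I,J}\ra,\qquad|a_{IJK}|\le\frac{|I|}{|K_F|},
\]
where $j$ runs over the flag scales for which $(j,k)$ has type $l$. Here $\varphi_{I,J}=\bigotimes_B\varphi^B$ and $\psi_{I,J}=\bigotimes_B\psi^B$ are tensor products over the blocks. If $B$ is not free, then $\varphi^B$ and $\psi^B$ are Haar functions, cancellative or not, on $I^B$ and $J^B$ respectively. If $B$ is free, then $(\varphi^B,\psi^B)$ is one of the pairs
\begin{equation}\label{eq:pairs}
(h_{I^B},h_{J^B}),\qquad(h^0_{I^B}-h^0_{J^B},h_{J^B}),\qquad(h_{I^B},h^0_{J^B}-h^0_{I^B}).
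\end{equation}
These choices are the same in all terms of the sum.
\end{defn}

\begin{rem}\label{rem:dictionary}
These operators belong to the classes of \cite{FLM}, which have the same form and normalization but allow more general functions $\varphi_{I,J},\psi_{I,J}$. We omit the last entry of $l$ here.

For $n=2$, the type $l=\infty$ means $\ell(K^1)<\ell(I^2)$. Both functions then have integral zero in each variable and are supported in $(I^1\cup J^1)\times(I^2\cup J^2)$. This is a \emph{flag shift} $Q_k$. A type $l\in\{0,\dots,k_1\}$ means $\ell(I^1)=2^{-l}\ell(I^2)$. Both functions then have integral zero. Up to taking the adjoint, $\psi_{I,J}$ is a Haar function on $J$ and $\varphi_{I,J}$ is supported in $I\cup J\cup(J^1\times I^2)$. This is an \emph{almost one-parameter shift} $R_{k,l}$. With this notation, the sum in \eqref{eq:mainn} is the sum of the shifts in \eqref{eq:main2}.

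For $n=3$ the correspondence is as follows.
\[
\begin{array}{l|l|l|l}
\text{type}&\text{range}&\text{name in \cite{FLM}}&\text{integral zero in}\\ \hline
(\infty,\infty)&&Q_k&x_1;\ x_2;\ x_3\\
(l_1,\infty)&l_1\le k_1&R^1_{k,l_1}&(x_1,x_2);\ x_3\\
(\infty,l_2)&l_2\le k_2&R^2_{k,l_2}&x_1;\ (x_2,x_3)\\
(l_1,l_2)&l_1\le k_1,\ l_2\le\max(k_1-l_1,k_2)&R_{k,l_1,l_2}&(x_1,x_2,x_3)
\end{array}
\]
The supports of $\varphi_{I,J}$ and $\psi_{I,J}$ arise from $I$ and $J$ by enlarging, on each free block $B$, at most one of $I^B$ and $J^B$ to $I^B\cup J^B$. These are the supports listed in \cite{FLM}, and the numbers $\theta_{k,l}$ are the decay factors of their tri-parameter formula.
\end{rem}

\subsection{The weighted estimate}
For a model operator $U$, we write $|U|(f,g)$ for the sum of the absolute values of the terms that define $\la Uf,g\ra$.

\begin{prop}\label{prop:shift}
There is $\delta>0$, depending on $w$, such that
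\[
\theta_{k,l}\,|S_{k,l}|(f,g)\lesssim(|k|+1)^n2^{-\delta|k|}\|f\|_w\|g\|_\sigma .
\]
\end{prop}
\begin{proof}
Let $\calA$ be the set of first indices of the free blocks, and put $f_j=|D_j^{\calA,|k|}f|$ and $g_j=|D_j^{\calA,|k|}g|$. The functions in \eqref{eq:pairs} have integral zero and are supported in $K^B$, so Lemma \ref{lem:insert} applies. It shows that $|\la f,\varphi_{I,J}\ra\la g,\psi_{I,J}\ra|$ is at most a sum of boundedly many terms
\[
|I|\,\la f_j\ra_{I'}\la g_j\ra_{J'} .
\]
Here $(I',J')$ is obtained from $(I,J)$ by replacing $(I^B,J^B)$ with $(J^B,J^B)$ or $(I^B,I^B)$ on some free blocks $B$. Fix one such pattern, and let $G$ be the union of the blocks on which a replacement is made. Put $s_m=j_m$ for $m\in G$ and $s_m=j_m+k_m$ for $m\notin G$.

We sum over $I,J\subset K$ one parameter at a time. For $m\in G$, one of the two cubes does not appear in the averages, and it takes $|K^m|/|I^m|$ values. For $m\notin G$, both averages add up to averages over $K^m$. This gives
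\[
\sum_{K\in\calD_{j+k}}\sum_{I,J\subset K}\frac{|I|^2}{|K_F|}\la f_j\ra_{I'}\la g_j\ra_{J'}=\rho(j+k)\int(E_sf_j)\,g_j .
\]

The key point is that
\begin{equation}\label{eq:key}
\rho(s)\ge\rho(j+k).
\end{equation}
Indeed, if $m\notin G$, then $s^*_m-s_m\le(j+k)^*_m-(j+k)_m$, because $s\le j+k$ with equality at $m$. If $m\in G$, then $s$ is constant on the block of $m$. That block is free, so all earlier entries of $s$ are smaller, and $s^*_m-s_m=0$.

By Lemma \ref{lem:avg}, \eqref{eq:key} and Lemma \ref{lem:decay},
\[
\theta_{k,l}\,\rho(j+k)\int(E_sf_j)\,g_j\lesssim\theta_{k,l}\,\rho(j+k)^\eta\|f_j\|_w\|g_j\|_\sigma\le2^{-\delta|k|}\|f_j\|_w\|g_j\|_\sigma .
\]
Since $j$ is determined by $(j_m)_{m\in\calA}$, Cauchy--Schwarz and Lemma \ref{lem:sf} finish the proof.
\end{proof}

\section{Bi-parameter flag paraproducts}\label{sec:para}
In this section $n=2$. We use the dyadic $H^1$--$\BMO$ inequality, in one and in two parameters \cite{Be,CF}: if $\sum_{R\subset\Omega}|c_R|^2\le|\Omega|$ for all unions $\Omega$ of dyadic cubes, respectively rectangles, then
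\begin{equation}\label{eq:h1bmo}
\sum_R|c_R|\,|R|^{1/2}\beta_R\lesssim\int\Big(\sum_R\beta_R^2\,1_R\Big)^{1/2},\qquad\beta_R\ge0 .
\end{equation}
In one parameter it suffices to check the hypothesis when $\Omega$ is a cube.

\subsection{Full paraproducts}
These are the operators
\begin{align*}
\Pi_1(b,f)&=\sum_{I\in\calD_F}\la b,h_{I,F}\ra\la f\ra_I\,h_{I,F},\\
\Pi_2(b,f)&=\sum_{I\in\calD_<}\la b,h_{I,F}\ra\Big\la f,h_{I^1}\otimes\frac{1_{I^2}}{|I^2|}\Big\ra\frac{1_{I^1}}{|I^1|}\otimes h_{I^2},
\end{align*}
and their adjoints $\Pi_1^*$ and $\Pi_2^*$ with respect to $f$.

\begin{prop}\label{prop:full}
If the coefficients of a full paraproduct $\Pi$ satisfy the estimate in \textup{(H4)}, then $|\Pi|(f,g)\lesssim\|f\|_w\|g\|_\sigma$.
\end{prop}
\begin{proof}
Use Lemma \ref{lem:insert} with $q=0$, and then \eqref{eq:h1bmo}. For $h_{I,F}$ with $\ell(I^1)=\ell(I^2)$, the factor $h_{I^2}$ serves for both $m=1$ and $m=2$ in that lemma. We obtain
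\begin{align*}
|\Pi_1|(f,g)&\lesssim\int M_Ff\,\Big(\sum_{j}\big(M_FD_j^{\{1,2\},0}g\big)^2\Big)^{1/2},\\
|\Pi_2|(f,g)&\lesssim\int\Big(\sum_{t\in\Z}\big(M_FD_t^{\{1\},0}f\big)^2\Big)^{1/2}\Big(\sum_{t\in\Z}\big(M_FD_t^{\{2\},0}g\big)^2\Big)^{1/2}.
\end{align*}
Now apply Cauchy--Schwarz and Lemmas \ref{lem:max} and \ref{lem:sf}. For the adjoints, interchange $w$ and $\sigma$.
\end{proof}

\subsection{Partial paraproducts}
\begin{defn}\label{def:partial}
Let $\{m,m'\}=\{1,2\}$ and $q\in\N$. A \emph{partial paraproduct} $P^m_q$ is an operator of the following form, or the adjoint of one:
\[
\la P^m_qf,g\ra=\sum_{K^m\in\calD^m}\ \sum_{\substack{I^m,J^m\subset K^m\\\ell(I^m)=\ell(J^m)=2^{-q}\ell(K^m)}}\sum_La_{I^mJ^mL}\la f,\varphi\otimes h_L\ra\Big\la g,\psi\otimes\frac{1_L}{|L|}\Big\ra .
\]
Here $(\varphi,\psi)$ is one of the pairs \eqref{eq:pairs} with $B=\{m\}$. The cube $L\in\calD^{m'}$ satisfies $\ell(L)>\ell(K^1)$ if $m=1$, and $\ell(L)<\ell(I^2)$ if $m=2$. Finally,
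\[
\sum_{L\subset Q}|a_{I^mJ^mL}|^2\le\Big(\frac{|I^m|}{|K^m|}\Big)^2|Q|,\qquad Q\in\calD^{m'}.
\]
\end{defn}
These are the partial paraproducts of \cite{FLM}, with their functions $H_{I^m,J^m}$ made explicit.

\begin{prop}\label{prop:partial}
We have $|P^m_q|(f,g)\lesssim(q+1)^{3/2}\|f\|_w\|g\|_\sigma$.
\end{prop}
\begin{proof}
Let $j$ be the scale of $I^m\times L$, which is flag. Fix $t=j_m$, and put
\begin{gather*}
f_j=|D_j^{\{1,2\},q}f|,\qquad g_t=|D_t^{\{m\},q}g|,\\
U_t=\Big(\sum_{j_{m'}}(E_jf_j)^2\Big)^{1/2},\qquad V_t=\sup_{j_{m'}}E_jg_t\le M_Fg_t,
\end{gather*}
where $j_{m'}$ runs over its permitted range. Both $U_t$ and $V_t$ are constant in $x_m$ on cubes of side length $2^t$. By Lemma \ref{lem:insert} and \eqref{eq:h1bmo} in the variable $x_{m'}$, the sum over $L$ of the absolute values is
\[
\lesssim\sum_{I',J'\in\{I^m,J^m\}}\frac{|I^m|^2}{|K^m|}\int\la U_t\ra_{I'}\la V_t\ra_{J'}\ud x_{m'} .
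\]
Summing over $I^m$, $J^m$ and $K^m$ as in the proof of Proposition \ref{prop:shift}, we get
\[
|P^m_q|(f,g)\lesssim\sum_t\int\big(U_t+E^m_{t+q}U_t\big)V_t .
\]
Here $E^m_{t+q}U_t=\calE^m_{t+q}U_t$. For $m=2$ this is the definition. For $m=1$ it holds because $j_2>t+q$, so that $U_t$ is constant in $x_2$ on cubes of side length $2^{t+q}$. By Lemma \ref{lem:max}, the last sum is therefore
\[
\lesssim\sum_t\|U_t\|_w\|g_t\|_\sigma\lesssim\Big(\sum_j\|f_j\|_w^2\Big)^{1/2}\Big(\sum_t\|g_t\|_\sigma^2\Big)^{1/2},
\]
and Lemma \ref{lem:sf} applies.
\end{proof}

\section{The flag $T1$ representation theorem}
We use the random lattices of Nazarov, Treil and Volberg \cite{NTV}. Let $\omega^m_t$, for $1\le m\le n$ and $t\in\Z$, be independent and uniformly distributed in $\{0,1\}^{d_m}$. The lattice $\calD^m$ consists of the cubes $Q+\sum_{2^t<\ell(Q)}2^t\omega^m_t$, where $Q$ is a standard dyadic cube. Let $\E_N$ be the expectation over the variables with $t\ge N$. It does not affect the operator $E_{\mathbf N}$.

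\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ and $g$ be bounded and compactly supported, and let $N\in\Z$. The function $E_{\mathbf N'}f$ is a combination of $O(1)$ functions $h^0_I$ with coefficients $O(2^{-d_nN'/2})$ as $N'\to\infty$, and so is $E_{\mathbf N'}g$. Also $|\la Th^0_I,h^0_J\ra|\lesssim1$ by Lemma \ref{lem:coeff}. So Lemma \ref{lem:resolution} gives, uniformly in the lattice,
\begin{equation}\label{eq:start}
\la TE_{\mathbf N}f,E_{\mathbf N}g\ra=\lim_{N'\to\infty}\sum_{N<j_1\le\dots\le j_n\le N'}\Sigma_j .
\end{equation}

\subsection{Paraproduct corrections}
Fix $j$ and an admissible pair $(\gamma,\kappa)$. We treat the blocks of $j$ from left to right, changing only the functions that are paired with $f$ and $g$. All sums below converge absolutely, uniformly in the lattice. Indeed, a term vanishes unless, in each parameter, one of $I^m,J^m$ meets a fixed bounded set, and the coefficients are summable over $\nu$ by \eqref{eq:coeff} and Lemma \ref{lem:decay}.

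Let $B$ be the current block. Whether $B$ is free for $(j,k(I,J))$ depends only on the cubes in the earlier blocks. If $B$ is not free, or if both Haar functions on $B$ are cancellative, we do nothing. Otherwise, by admissibility, exactly one of the two is non-cancellative. By symmetry, let it be $h^0_{I^B}$. In the pairing with $f$ we write
\[
h^0_{I^B}=(h^0_{I^B}-h^0_{J^B})+h^0_{J^B}.
\]
The first part produces a pair from \eqref{eq:pairs}. In the second part only the coefficient depends on $I^B$. Summing it over $I^B$ gives the \emph{remainder}
\begin{equation}\label{eq:remainder}
\la T(\cdots\otimes1\otimes\cdots),h^\kappa_J\ra\,\Big\la f,\cdots\otimes\frac{1_{J^B}}{|J^B|}\otimes\cdots\Big\ra\,\la g,\cdots\otimes h_{J^B}\otimes\cdots\ra,
\end{equation}
where the displayed factors are those in the block $B$. The terms in which no remainder is ever taken have exactly the functions $\varphi_{I,J},\psi_{I,J}$ of Definition \ref{def:shift}, with the original coefficients $\la Th^\gamma_I,h^\kappa_J\ra$.

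\emph{If $T$ is cancellative, all remainders vanish.} Let $m$ be the last index of $B$, so that $\kappa_m\ne0$. Sum over $I^m$ first, and split the Haar functions in all other parameters over the children of their cubes. The resulting rectangles have scale
\[
(j_1-1,\dots,j_{m-1}-1,\ j_m,\ j_{m+1}-1,\dots,j_n-1).
\]
This is flag, since $m$ ends a block. Hence (H2) applies.

\emph{If $T$ is a general bi-parameter flag CZO, the remainders are paraproducts.} When $j_1=j_2$ there is only one block. Its remainders are the terms of $\Pi_1(T1,f)$ and $\Pi_1^*(T^*1,f)$ with $\ell(I^1)=\ell(I^2)$. When $j_1<j_2$ there are two blocks. After a remainder in the first block, only one cube is left in that parameter. We then count $k_1=0$, so that the second block is free, and we continue as above. There are three outcomes.
\begin{itemize}
\item A remainder in the first block only gives the terms of Definition \ref{def:partial} with $m=2$, and with the coefficients $c_L$ of Lemma \ref{lem:bmo}.
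\item A remainder in the second block only gives the same with $m=1$. This occurs only if that block is free, which is the required condition $\ell(L)>2^{k_1}\ell(I^1)$.
\item A remainder in both blocks gives the $\calD_<$ terms of the full paraproducts. The cases $\gamma=0$, $\kappa=0$, $\kappa_1=\gamma_2=0$ and $\gamma_1=\kappa_2=0$ give $\Pi_1(T1,f)$, $\Pi_1^*(T^*1,f)$, $\Pi_2(T_11,f)$ and $\Pi_2^*(T_1^*1,f)$, respectively.
\end{itemize}

\subsection{Common ancestors}
It remains to place $I^m$ and $J^m$ inside one cube $K^m$ of side length $2^{j_m+k_m}$. Label $I^m$ by the standard cube of which it is a translate, and label $J^m$ by $\nu_m$. Each of our terms then depends only on the variables $\omega^m_t$ with $t<j_m$, $1\le m\le n$. The position of $I^m$ in its $k_m$th ancestor is uniformly distributed, and it depends only on the $\omega^m_t$ with $j_m\le t<j_m+k_m$. So the event that $I^m$ and $J^m$ have the same $k_m$th ancestor is independent of the term, and its probability is
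\[
p_m=\prod_{i=1}^{d_m}\big(1-2^{-k_m}|\nu_{m,i}|\big)\ge2^{-d_m}.
\]
We multiply each term by the indicator of this event divided by $p_m$, in every parameter that still contains two cubes. This does not change the expectation $\E_N$.

Now collect the terms according to complexity, type and signature. By \eqref{eq:coeff}, the terms without remainders form the operators $C\theta_{k,l}S_{k,l}$. By Lemma \ref{lem:bmo}, and since $p_m$ does not depend on $L$, the partial paraproduct terms form the operators $C2^{-\alpha_mq}P^m_q$.

Let $\Lambda(f,g)$ be the whole expression under the expectation in \eqref{eq:main2} or \eqref{eq:mainn}, built from these operators. Let $\Lambda_N(f,g)$ be its part with $j_1>N$. By Propositions \ref{prop:shift}, \ref{prop:full} and \ref{prop:partial}, the sum of the absolute values of all terms of $\Lambda(f,g)$ is
\begin{equation}\label{eq:abs}
\lesssim\Big(1+\sum_{k\in\N^n}(|k|+2)^{2n}2^{-\delta|k|}+\sum_{m,q}(q+1)^{3/2}2^{-\alpha_mq}\Big)\|f\|_w\|g\|_\sigma\lesssim\|f\|_w\|g\|_\sigma ,
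\end{equation}
uniformly in the lattice. We may therefore let $N'\to\infty$ in the $\E_N$ average of \eqref{eq:start}, and we get
\begin{equation}\label{eq:truncated}
\la TE_{\mathbf N}f,E_{\mathbf N}g\ra=\E_N\Lambda_N(f,g).
\end{equation}

\subsection{Conclusion}
Let $f$ and $g$ be step functions of the standard lattice. As in \cite{GH}, take $N$ small enough and $\omega^m_t=0$ for $t<N$, so that $E_{\mathbf N}f=f$ and $E_{\mathbf N}g=g$. Then \eqref{eq:truncated} and \eqref{eq:abs} give
\[
|\la Tf,g\ra|\lesssim\|f\|_w\|g\|_\sigma .
\]
Thus $T$ extends to a bounded operator on $L^2$, and on $L^2(w)$ for every $w\in A_{2,F}$. Lemma \ref{lem:max} and (W3) give the estimates in $L^p(w)$.

The proof of \eqref{eq:truncated} used $T$ only through Lemmas \ref{lem:coeff} and \ref{lem:bmo} and through (H2) or (H4). The extension has these properties in every lattice in which $\omega^m_t=0$ for all small $t$, since there it agrees with the original form. It then has them in all lattices. Indeed, each property can be tested on finitely many rectangles at a time, and such a family is an arbitrarily small translate of a family in one of those special lattices. The coefficients are continuous under translations, because $T$ is bounded on $L^2$ and the series that define pairings with $1$ converge uniformly. This continuity also shows that they are measurable in $\omega$.

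So \eqref{eq:truncated} holds for the extension, for all $\omega$ and all bounded, compactly supported $f$ and $g$. Take the full expectation and let $N\to-\infty$. The left side tends to $\la Tf,g\ra$ by the $L^2$ boundedness of $T$, and the right side tends to $\E\Lambda(f,g)$ by \eqref{eq:abs}. By density and \eqref{eq:abs} with $w=1$, this proves \eqref{eq:main2} and \eqref{eq:mainn} for all $f,g\in L^2$.
\end{proof}

\end{document}
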